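# Simulation of conditioned diffusions, uniformly in the degeneracy of the model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ solve a stochastic differential equation whose coefficients are analytic in the state and in a parameter from a compact set. Suppose that an analytic function of finitely many states is observed exactly. We construct one Metropolis–Hastings sampler, with explicit weights, that converges to the conditioned law of $X$. The only further assumption is non-explosion: no ellipticity, Hörmander condition, density or rank condition is needed. The main result is that, on average over the data, the convergence is uniform in the parameter. One number of iterations and one time grid therefore serve all models in the family, however close to degenerate they are. We also show that guided proposals with a linear auxiliary process cannot have this property, and that analyticity cannot be weakened to smoothness. The constants come from a compactness argument and are not effective.

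## 1. Introduction

Consider the Stratonovich equation
$$dX_t=b_\theta(t,X_t)\,dt+\sigma_\theta(t,X_t)\circ dW_t,\qquad X_0=x_0(\theta),\qquad t\in[0,1],\tag{1.1}$$
in an open set $\mathcal D\subset\mathbb R^d$. Here $W$ is a $d'$-dimensional Brownian motion and $\theta$ belongs to a compact set $\Theta\subset\mathbb R^q$. For fixed times $0=t_0<t_1<\dots<t_k=1$ one observes
$$V=L_\theta(X_{t_1},\dots,X_{t_k})\in\mathbb R^m.\tag{1.2}$$
The problem is to draw $X$ given $V=v$. This is the imputation step of Bayesian inference for discretely observed diffusions, and it is also needed in filtering and likelihood evaluation.

Bierkens, van der Meulen and Schauer [3] asked for a single method covering elliptic and hypo-elliptic models. Their reason was stability: a method that breaks down at a hypo-elliptic model is unreliable near it, and a user rarely knows how near the data are. Two things are thus required. The method must be *valid* for every model, and its *efficiency must not deteriorate* as the model degenerates. In [3] validity is proved for a class of models. We prove both properties for all non-explosive analytic models.

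### 1.1. Literature review

Proposals that add a pulling term to the drift were studied in [8, 22], and extended in [3] to partially observed hypo-elliptic diffusions. The pulling term can also be learned [14, 15]. Blanchet, Jin and Liu [4] sample bridges exactly at finite expected cost. They assume uniform ellipticity, and their constants depend on the ellipticity bounds.

A second group of methods treats the observation as a constraint on the noise. The closest to ours in scope is that of Graham, Thiery and Beskos [13], who run constrained Hamiltonian Monte Carlo on a time-discretised model whose constraint Jacobian has full rank; see also [12]. Stability under one particular degeneration, vanishing observation noise, is the subject of [1, 27]. We know of no earlier convergence theorem for a bridge sampler that is uniform over general degenerations of the dynamics.

For unconditioned diffusions, Kusuoka [17] obtained error bounds for measurable test functions under a finite generation condition that is weaker than Hörmander's. That is the closest precedent for the discretisation result in Theorem 2.4(i).

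### 1.2. Review of guided proposals

A guided proposal adds $\sigma\sigma^\top\tilde r(t,x)$ to the drift, where $\tilde r$ is the score of a linear auxiliary process. In particular, $\tilde r$ is affine in $x$. Absolute continuity is proved in [3] when the auxiliary process matches the model at the conditioning point, on scales that have to be found for each model. State-dependent noise and the nonlinear smooth component of the FitzHugh–Nagumo model are largely outside that theory. Proposition 2.5 shows that no choice of auxiliary process can give stability in general.

### 1.3. Approach

We draw an unconditioned Brownian path, solve for at most $m$ of its Faber–Schauder coefficients so that the observation is met, and weight by a Jacobian. This principle is conditional Monte Carlo [25, 18, 20], and the Faber–Schauder basis was used for bridges in [2]. The new part is the uniform analysis, which has two ingredients.

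First, let $F_\theta$ map the noise to the observation. Standard estimates involve the inverse Malliavin matrix of $F_\theta$ and blow up as the model degenerates. But the level sets of $F_\theta$ are determined by the Jacobian minors of $F_\theta$ *up to a common factor*. We show that the normalised minors of an analytic family form a relatively compact set. The reason is that the ring of convergent power series is Noetherian. Using this fact to obtain uniformity goes back to Bautin; see [21] for analytic families of functions and [23] for families of vector fields.

Second, we make $F_\theta$ an analytic function on a Banach space, by a dyadic parametrisation of rough paths in the spirit of [19, 24]. We prove that the Cameron–Martin directions are almost surely dense in this space. Together, the two ingredients show that any small change of the noise can be compensated by a small change of finitely many coefficients, uniformly in $\theta$.

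### 1.4. A toy problem

Let $X_0=0$, $V=X_1$ and
$$dX^1=dW^1,\qquad dX^2=\cos(X^1)\circ dW^1+\theta\,dW^2.\tag{1.3}$$
Then $X^2=\sin W^1+\theta W^2$. For $\theta\ne0$ the model is uniformly elliptic and the observation pins both components of $W$. For $\theta=0$ there is no density and $W^2$ is free. The conditioned law of the noise is therefore discontinuous in $\theta$, and uniformity cannot be deduced from continuity.

However, $\wedge^2DF_\theta=\theta\,dW_1^1\wedge dW^2_1$ depends on $\theta$ only through a factor. If we solve for $W_1$, both the Jacobian weight and the likelihood are proportional to $1/|\theta|$, and this factor cancels. Such a cancellation turns out to occur in every analytic family.

### 1.5. Outline

Section 2 states the results and Section 3 gives examples. Sections 4 and 5 study the map $F_\theta$. The theorems are proved in Section 6, and Section 7 discusses their limitations. The appendices construct the noise space and prove the negative results.

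### 1.6. Frequently used notation

We write $\varphi$ for the standard normal density in any dimension and $\mathcal H^r$ for Hausdorff measure. The norm $\|\cdot\|_{\rm TV}$ is the supremum over events. The distance $d_{\rm BL}$ is the supremum over 1-Lipschitz functions from $C([0,1],\mathbb R^d)$ to $[0,1]$. The $l$-th exterior power of a linear map $A$ is $\wedge^lA$; for a matrix, its entries are the $l\times l$ minors. Empty determinants equal $1$.

| Symbol | Meaning |
|---|---|
| $\omega$, $\mu$ | the noise ($W$ with its Lévy area) and its law |
| $\omega^N$, $\mu_N$ | its piecewise linear interpolation on the grid $2^{-N}\mathbb Z$ and the law of this; $\mu_\infty=\mu$ |
| $\nu_{\theta,N}$, $\nu_\theta$ | the law of the observation under $\mu_N$ and under $\mu$ |
| $\mathbb P^v_\theta$ | the law of $X$ given $V=v$ |
| $\mathbb Q^v_{\theta,M,N}$ | the law of the sampler's path after $M$ iterations at level $N$ |

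## 2. Main results

The following assumption is in force throughout, except in Proposition 2.6.

**Assumption 2.1.**

(i) For each $j$, on the $j$-th time interval, $b$ and $\sigma$ agree with functions that are real-analytic in $(\theta,t,x)$ near $\Theta\times[t_{j-1},t_j]\times\mathcal D$. The maps $x_0$ and $L$ are real-analytic near $\Theta$ and $\Theta\times\mathcal D^k$.

(ii) For every $\theta\in\Theta$, the solution of (1.1) almost surely exists in $\mathcal D$ up to time $1$.

### 2.1. Construction of the sampler

Write $W=\sum_i\xi_ie_i$ in the Faber–Schauder basis, ordered by level. The interpolation $\omega^N$ retains the coefficients in $\mathcal I_N=\{1,\dots,d'2^N\}$, and we put $\mathcal I_\infty=\mathbb N$. For a finite set $I$ and $z\in\mathbb R^I$, let $\omega[I,z]$ be the noise with the coefficients in $I$ replaced by $z$.

Let $F(\omega)=F_\theta(\omega)$ be the resulting observation. It is defined on the set $U_\theta$ of noises for which (1.1) has a solution; Section 4 makes this precise. Under $\mu_N$ with $N<\infty$, equation (1.1) is an ordinary differential equation, the Wong–Zakai approximation. This may explode, in which case $\nu_{\theta,N}$ has mass less than one.

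Let $D_IF$ be the matrix with columns $\partial_iF=\partial F/\partial\xi_i$, $i\in I$, and put
$$J_I=\det(D_IF^\top D_IF)^{1/2},\qquad \Gamma_N=\sum_{i\in\mathcal I_N}\partial_iF\,\partial_iF^\top.$$
These are computed from the linearised equation, and $\Gamma_\infty$ is the Malliavin matrix. Let $G_N$ be the product of the nonzero eigenvalues of $\Gamma_N$. By the Cauchy–Binet formula,
$$G_N=\sum_{I\subset\mathcal I_N,\ |I|=r}J_I^2\qquad\text{where }r=\operatorname{rank}\Gamma_N.\tag{2.1}$$

A *search* consists of an integer $0\le r\le m$, distinct indices $i_1,\dots,i_r$ forming a set $I$, distinct rows $j_1,\dots,j_r\le m$, and a box $Q_1\times\dots\times Q_r$ with rational corners. It tries to solve
$$f_l(z):=F_{j_l}(\omega[I,z])-v_{j_l}=0,\qquad l=1,\dots,r,$$
by nested bisection, where $z_l$ replaces $\xi_{i_l}$. Level $l$ receives $z_{l+1},\dots,z_r$ and bisects $f_l$ in $z_l\in Q_l$. Whenever it needs $z_1,\dots,z_{l-1}$, it calls level $l-1$. The search returns the output of level $r$. It fails if some bisection does not start with a sign change, or meets a noise outside $U_\theta$. For $r=0$ it leaves $\omega$ unchanged.

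There are countably many searches, and we number them once and for all. Given $v$ and $N\le\infty$, a proposal is generated as follows.

1. Draw $\omega\sim\mu_N$ and, independently, $\kappa$ with $P(\kappa=n)=2^{-n}$.
2. If the index set $I$ of search $\kappa$ lies in $\mathcal I_N$, run this search. If it returns $z$, put $\omega^\circ=\omega[I,z]$.
3. Call the proposal *valid* if $F(\omega^\circ)=v$, $J_I(\omega^\circ)>0$, $\operatorname{rank}\Gamma_N(\omega^\circ)=|I|$, and no earlier search with the same set $I$ returns $z$. Its weight is then
$$\Psi=2^\kappa\,\varphi(z)\,\frac{J_I(\omega^\circ)}{G_N(\omega^\circ)}.\tag{2.2}$$
In all other cases put $\Psi=0$.

One proposal runs at most $\kappa$ searches, and $\mathbb E\kappa=2$.

The chain starts in an empty state, whose path is taken to be zero. It rejects invalid proposals and accepts the first valid one. From then on it accepts a valid proposal with smaller $|I|$ and rejects one with larger $|I|$. For equal $|I|$ it accepts with probability $\min(1,\Psi_{\rm new}/\Psi_{\rm current})$. Ordering weights by dimension in this way is an idea taken from [26].

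### 2.2. Validity

Let $\mathbb E^v$ denote expectation over one proposal, and put
$$p_r(v)=\mathbb E^v[\Psi;\,|I|=r],\qquad r(v)=\min\{r:p_r(v)>0\},\qquad p(v)=p_{r(v)}(v).$$

**Theorem 2.2.** Fix $\theta\in\Theta$ and $N\le\infty$. For $\nu_{\theta,N}$-almost every $v$, the number $r(v)$ is defined and $p(v)<\infty$. The formula
$$\pi^v(g)=\frac{\mathbb E^v[\Psi\,g(\omega^\circ);\,|I|=r(v)]}{p(v)}$$
defines the conditional law of $\omega\sim\mu_N$ given $F(\omega)=v$, and the chain converges to $\pi^v$ in total variation. On $\{r(v)=r\}$, the measure $\nu_{\theta,N}$ has density $p$ with respect to $\mathcal H^r$ on a countable union of $r$-dimensional submanifolds.

Thus $p(v)$ is the likelihood. Let $\hat p_M$ be $1/M$ times the total weight of those valid proposals, among the first $M$, that have the smallest $|I|$.

### 2.3. Uniform convergence

The next two theorems are the main results.

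**Theorem 2.3.** We have
$$\lim_{M\to\infty}\ \sup_{\theta\in\Theta}\int\big\|\mathbb Q^v_{\theta,M,\infty}-\mathbb P^v_\theta\big\|_{\rm TV}\,\nu_\theta(dv)=0.$$
Moreover, for $N=\infty$ and $V\sim\nu_\theta$, the ratio $\hat p_M/p(V)$ tends to $1$ in probability, uniformly in $\theta\in\Theta$.

The time grid can also be chosen independently of $\theta$.

**Theorem 2.4.**

(i) For every $\delta>0$ there is $N_0$ with the following property. For all $N\ge N_0$ and $\theta\in\Theta$, the diffusion $X$ and its level-$N$ Wong–Zakai approximation $X'$ can be coupled so that, with probability at least $1-\delta$, they give *exactly the same observation* and $\|X-X'\|_\infty\le\delta$.

(ii) If the discretised sampler is run on data from the continuous model, then
$$\lim_{M,N\to\infty}\ \sup_{\theta\in\Theta}\int d_{\rm BL}\big(\mathbb Q^v_{\theta,M,N},\mathbb P^v_\theta\big)\,\nu_\theta(dv)=0.$$

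The Euler scheme does not satisfy (i). In (1.3) with $\theta=0$, its endpoint almost surely misses the curve $x_2=\sin x_1$.

### 2.4. Two negative results

**Proposition 2.5.** In (1.3), fix $w\in\mathbb R^2$ and let $v_\theta=(w_1,\sin w_1+\theta w_2)$. For each $\theta\ne0$ choose any guided proposal with $\tilde r(t,x)$ affine in $x$ and continuous for $t<1$. Then its total variation distance to $\mathbb P_\theta^{v_\theta}$ tends to $1$ as $\theta\to0$.

After $M$ steps, the law of an independence sampler started from a proposal is at most $M+1$ times the proposal law. With guided proposals, the required number of steps therefore tends to infinity.

**Proposition 2.6.** There is $\beta\in C_b^\infty$ such that the model $dX^1=dW$, $dX^2=\beta(t,X^1)\,dt$, $X_0=0$, $V=X_1^2$ has the following property. Suppose a method returns a path with first component $W'+h$. Here $W'$ is one of countably many Brownian motions independent of $V$, and $h$ is chosen in any way with $h(0)=0$ and $\dot h$ square-integrable near $0$. Then the total variation error of the method, averaged over $V$, is at least $3/4$.

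This covers both our sampler and guided proposals.

## 3. Models covered by the results

**Example 3.1 (FitzHugh–Nagumo model).** Consider the Itô equation
$$dX^1=\varepsilon^{-1}\big(X^1-(X^1)^3-X^2+s\big)dt+\vartheta_1\varsigma_1(X)\,dW^1,\qquad dX^2=(\gamma X^1-X^2+\beta)\,dt+\vartheta_2\varsigma_2(X)\,dW^2,$$
with $\varsigma_i$ analytic and of at most linear growth. Its Stratonovich drift is analytic, and the Lyapunov function $|x|^2$ excludes explosion. Let $\theta$ collect the constants, the starting point and the entries of an observation matrix. Any compact set on which $\varepsilon>0$ is allowed. It may contain the hypo-elliptic case $\vartheta_1=0$ of [3] and the deterministic case $\vartheta_1=\vartheta_2=0$.

**Example 3.2 (state-dependent noise).** In [3, Section 4.1], guided proposals lose mass numerically for a model with dispersion $(0,2+\frac12\cos x_2)^\top$ and observation $x_1+x_2$. That model satisfies Assumption 2.1.

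**Example 3.3 (short times and accurate observations).** Suppose a time-homogeneous model is observed after gaps $\gamma_1^2,\dots,\gamma_k^2$. On the $j$-th of $k$ equal intervals, use drift $k\gamma_j^2b$ and dispersion $\sqrt k\,\gamma_j\sigma$. The $\gamma_j$ become parameters and may vanish. Gaussian observation errors can be represented by extra Brownian coordinates, with amplitudes that may also vanish. The convergence is uniform over all these limits taken together, at any relative speeds.

**Example 3.4 (other Gaussian noise).** The proofs use (1.1) only through Proposition 4.1. Parts (a)–(c) of that proposition hold for any centred Gaussian measure of full support on a separable Banach space, with ordinary translations and a Cameron–Martin basis. The theorems therefore hold for every analytic family of $\mathbb R^m$-valued functionals of such a measure. Non-explosive equations with analytic drift and additive fractional Brownian noise are an example, by the implicit function theorem.

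## 4. The observation as an analytic function of the noise

A map on an open subset of a real Banach space is called *analytic* if it extends to a bounded holomorphic map on a complex ball around each point. The following proposition is proved in Appendix A.

**Proposition 4.1.** The noise can be realised in a separable Banach space $\Omega$, on which the $\xi_i$ are continuous linear functionals, so that the following hold.

(a) There is a continuous polynomial map $(\omega,h)\mapsto\omega\oplus h$ from $\Omega\times\ell^2$ to $\Omega$. It is an action of the additive group $\ell^2$, and $\xi_i(\omega\oplus h)=\xi_i(\omega)+h_i$.

(b) The interpolations $\omega^N=0\oplus(\xi_i(\omega))_{i\in\mathcal I_N}$ converge to $\omega$, $\mu$-almost surely.

(c) For $\mu$-almost every $\omega$, the operator $T(\omega)=\partial_h(\omega\oplus h)|_{h=0}$ from $\ell^2$ to $\Omega$ has dense range.

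(d) There is an open set $U\subset\mathbb R^q\times\Omega$, with sections $U_\theta$ of full $\mu$-measure for $\theta\in\Theta$, on which the solution $X(\theta,\omega)$ is continuous and $F_\theta(\omega)$ is analytic.

We set $\omega[I,z]=\omega\oplus(z-\xi_I(\omega))$, so that $\partial_iF$ is $DF\,T$ applied to the $i$-th unit vector. For fixed $I$ we use the coordinates
$$y=\omega[I,0],\qquad z=\xi_I(\omega).$$
They identify $\Omega$ with $\{\xi_I=0\}\times\mathbb R^I$, by a polynomial map with polynomial inverse. By (b), if $I\subset\mathcal I_N$, then under $\mu_N$ the variable $z$ is standard normal and independent of $y$.

**Lemma 4.2.** Let $g$ be an analytic map from a connected open subset of $\Omega$ to a Banach space, not identically zero. Then $\mu(g=0)=0$.

*Proof.* On a line $z\mapsto\omega[\{i\},z]$, the isolated zeros of $g$ are countable, and $\partial_ig$ vanishes at all other zeros. By Fubini's theorem, $Dg\,T=0$ almost everywhere on $\{g=0\}$. By (c), $Dg=0$ almost everywhere on this set. Repeating the argument, all derivatives vanish at almost every zero. But there is no point at which they all vanish. ∎

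## 5. Behaviour near a degenerate parameter

### 5.1. Compactness of normalised minors

**Lemma 5.1.** Let $\Lambda$ be a holomorphic map from a neighbourhood of $\theta_*\in\mathbb C^q$ to a Banach space $\mathcal B$. If $\theta_n\to\theta_*$ and $\Lambda(\theta_n)\ne0$, then $\Lambda(\theta_n)/\|\Lambda(\theta_n)\|$ has a norm-convergent subsequence.

*Proof.* The ring of holomorphic germs at $\theta_*$ is Noetherian [16, Section 6.3]. Hence the ideal generated by the germs $\ell\circ\Lambda$, $\ell\in\mathcal B^*$, is generated by finitely many of them, say $g=(g_a)_a$. For each $\ell$ there are holomorphic $f_{\ell,a}$ such that
$$\ell(\Lambda(\theta))=\sum_af_{\ell,a}(\theta)\,g_a(\theta)\tag{5.1}$$
on a neighbourhood of $\theta_*$ that may depend on $\ell$.

Suppose $g(\theta_n)=0$ along a subsequence. By (5.1), the vectors $n\Lambda(\theta_n)/\|\Lambda(\theta_n)\|$ are then weakly bounded along it, which contradicts the uniform boundedness principle. So we may assume that $g(\theta_n)\ne0$ and that $u_n=g(\theta_n)/|g(\theta_n)|$ converges to some $u$. Put
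$$x_n=\Lambda(\theta_n)/|g(\theta_n)|,\qquad\epsilon_n=|\theta_n-\theta_*|+|u_n-u|+1/n.$$
By (5.1), for every $\ell$ the sequence $\ell(x_n)$ is within $O(\epsilon_n)$ of $\sum_af_{\ell,a}(\theta_*)u_a$. The vectors $(x_n-x_{n'})/(\epsilon_n+\epsilon_{n'})$ are therefore weakly bounded, hence bounded, and $x_n$ converges in norm. The limit is nonzero because $|g|\le C\|\Lambda\|$. ∎

From now on, let $\theta_n\to\theta_*$ in $\Theta$ and write $F_n=F_{\theta_n}$. Quantities computed from $F_n$ carry an index $n$.

**Lemma 5.2.** After passing to a subsequence, $\mu$-almost every $\omega_0$ is *regular*. This means that $\omega_0\in\operatorname{supp}\mu$, and that there are a ball $O\ni\omega_0$, an integer $r$ and numbers $s_n>0$ with the following properties.

(i) For large $n$, $DF_n$ has rank $r$ on $O$. The maps $s_n^{-1}\wedge^rDF_n$ converge in $C^1_b(O)$.

(ii) Uniformly on $O$, we have $s_n^{-1}J_{n,I}\to j_I$ for each $I$ with $|I|=r$, and $s_n^{-2}\sum_{|I|=r}J_{n,I}^2\to g$. The limits are continuous, and $g(\omega_0)=\sum_Ij_I(\omega_0)^2>0$.

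(iii) If $j_I(\omega_0)>0$ and $1\le l\le r$, then suitable positive multiples of $\wedge^lD_IF_n$ converge uniformly on $O$ to a continuous limit that is nonzero at $\omega_0$.

*Proof.* Cover $U_{\theta_*}$ by countably many complex balls with real centres, such that $F$ is bounded and holomorphic on the doubled ball for complex $\theta$ near $\theta_*$. By Cauchy's estimates, $\theta\mapsto\wedge^lDF_\theta$ and $\theta\mapsto\wedge^lD_IF_\theta$ are holomorphic maps into Banach spaces of bounded holomorphic functions on the ball.

There are countably many such maps. By Lemma 5.1 and a diagonal argument, we may assume that each of them either vanishes at $\theta_n$ for all large $n$, or converges after normalisation to a nonzero limit. By Lemma 4.2, almost every $\omega_0$ avoids the zeros of all these limits. Take such an $\omega_0$ in $\operatorname{supp}\mu$ at which $T$ has dense range, and a ball of the cover that contains it.

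Let $r$ be the largest $l\ge0$ for which $\wedge^lDF_n$ has a nonzero normalised limit on this ball. Let $\Lambda$ be that limit and $s_n$ the normalising constants. Then (i) and (iii) hold on a small ball $O$, the convergence of derivatives following from Cauchy's estimates.

For (ii), let $P_N$ be the projection of $\ell^2$ onto the coordinates in $\mathcal I_N$. Since $DF_n$ has rank $r$,
$$\sum_{I\subset\mathcal I_N,\ |I|=r}J_{n,I}^2=\|\wedge^r(DF_n\,T\,P_N)\|^2,\qquad N\le\infty,$$
where the norm is that of an $r$-linear map on $\ell^2$. Indeed, both sides equal the product of the squares of the $r$ largest singular values. This gives the uniform convergence, with $g=\|\Lambda\circ T\|^2$. Finite sequences are dense in $\ell^2$, so $g=\sup_{N<\infty}\|\Lambda\circ TP_N\|^2=\sum_Ij_I^2$. Finally, $g(\omega_0)>0$ because $\Lambda(\omega_0)\ne0$ and $T(\omega_0)$ has dense range. ∎

### 5.2. Moving along a level set

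**Lemma 5.3.** Let $\omega_0=(y_0,z_0)$ be regular, let $j_I(\omega_0)>0$, and let $O'$ be a neighbourhood of $\omega_0$. There are open balls $Y\ni y_0$ and $Z\supset Z'\ni z_0$ with $Y\times Z\subset O'$, a constant $C$ and, for large $n$, $C^1$ maps $\zeta_n:Y\times Y\times Z'\to Z$ such that
$$F_n\big(y',\zeta_n(y,y',z)\big)=F_n(y,z),\qquad|\zeta_n-z|+\|\partial_z\zeta_n-\mathrm{Id}\|\le C\|y'-y\|.$$

*Proof.* Choose a set $R$ of $r$ rows such that $s_n^{-1}\det\partial_zF_{n,R}$ has a nonzero limit at $\omega_0$, and put
$$A_n=-(\partial_zF_{n,R})^{-1}\partial_yF_{n,R}.$$
By Cramer's rule, each component of $A_n$ is a quotient of two values of $\wedge^rDF_n$, with denominator $\det\partial_zF_{n,R}$. The factor $s_n$ cancels. By Lemma 5.2(i), the $A_n$ are therefore bounded in $C^1$ on a fixed neighbourhood of $\omega_0$, for large $n$.

As $DF_n$ has rank $r$, the rows in $R$ span all of its rows. Hence $DF_n(\eta,A_n\eta)=0$ for every $\eta$, and $F_n$ is constant along solutions of
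$$\dot z_t=A_n\big(y+t(y'-y),z_t\big)(y'-y).$$
Let $\zeta_n$ be the time-one map. If $Z'$ has half the radius of $Z$ and $Y$ is small enough, solutions starting in $Z'$ stay in $Z$. The bounds follow from Gronwall's inequality. ∎

### 5.3. Finding the roots

**Lemma 5.4.** Let $|I|=r$, and suppose that the convergence in Lemma 5.2(iii) holds near $\omega_0$ for all $1\le l\le r$. Then there are a neighbourhood $O'$ of $\omega_0$ and a number $\bar\kappa$ with the following property. For all large $n$ and all $\omega\in O'$, some search $\kappa\le\bar\kappa$ with index set $I$, applied to $F_n$, $\omega$ and $v=F_n(\omega)$, returns $\xi_I(\omega)$.

*Proof.* The case $r=0$ is trivial. Otherwise, order the rows and columns of $D_IF_n(\omega_0)$ by Gaussian elimination with complete pivoting. The matrix then factors into two unit triangular (or trapezoidal) matrices with entries bounded by $1$, and a diagonal matrix with entries satisfying $|d_{l+1}|\le2|d_l|$. By Cauchy–Binet, every $l\times l$ minor is at most a constant depending on $m$ times the leading minor $|\Delta_l|=|d_1\cdots d_l|$.

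By the hypothesis, this persists on a fixed neighbourhood of $\omega_0$. That is, for some integer $K$ and all large $n$, we have there
$$\Delta_l\ne0,\qquad|\text{any }l\times l\text{ minor}|\le K|\Delta_l|,\qquad l\le r.\tag{5.2}$$

Take $Q_l=[c_l-\rho_l,c_l+\rho_l]$ with $\rho_l=\rho\,(8rK)^{-l}$. Here $\rho$ is a small rational number, and $c$ is a rational point within $\rho_r/4$ of $\xi_I(\omega_0)$. Choose $O'$ so that, for $\omega\in O'$, (5.2) holds at $\omega[I,z]$ for all $z$ in the box, and $z^*=\xi_I(\omega)$ satisfies $|z^*-c|_\infty\le\rho_r/2$. The ordering may depend on $n$, but only finitely many searches arise.

We prove the following by induction on $l$. For every $u\in Q_{l+1}\times\dots\times Q_r$, the equations $f_1=\dots=f_l=0$ have exactly one solution in $Q_1\times\dots\times Q_l$. This solution is $C^1$ in $u$, and level $l$ returns it.

Let $\phi(z_l,u)$ be $f_l$ with the solution of level $l-1$ inserted. By the Schur complement formula, $\partial_l\phi=\Delta_l/\Delta_{l-1}$. For $i>l$, the derivative $\partial_i\phi$ is another $l\times l$ minor divided by $\Delta_{l-1}$. Hence $\partial_l\phi$ has constant sign and $|\partial_i\phi|\le K|\partial_l\phi|$.

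By uniqueness at level $l-1$, $\phi$ vanishes at $(z^*_l,\dots,z_r^*)$. On the segment from this point to $(c_l\pm\rho_l,u)$, the coordinate $z_l$ moves by at least $\rho_l/2$. The other coordinates move by at most $2r\rho_{l+1}=\rho_l/(4K)$ in total. So $\phi$ is strictly monotone on each of the two segments, and takes opposite signs at their end points. Thus $\phi(\cdot,u)$ has a unique zero, and bisection finds it. The implicit function theorem completes the induction step. For $l=r$ the solution is $z^*$. ∎

Applied to a constant sequence, the lemma shows that *every* root with $J_I>0$ is returned by some search with index set $I$.

## 6. Proofs of the theorems

### 6.1. Proof of Theorem 2.2

Let $\Omega_r=\{\omega\in U_\theta:\operatorname{rank}\Gamma_N=r\}$, and let $\nu_r$ be the image under $F$ of $\mu_N$ restricted to $\Omega_r$.

Suppose first that $N=\infty$. On each component of $U_\theta$, the rank of $DF$ is almost everywhere maximal, by Lemma 4.2. It equals the rank of $\Gamma_\infty$ almost everywhere, by Proposition 4.1(c). By the constant rank theorem, $\nu_r$ is carried by a countable union $\Sigma_r$ of $r$-dimensional submanifolds. For $N<\infty$ the same argument applies in $\mathbb R^{\mathcal I_N}$.

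Fix $I\subset\mathcal I_N$ with $|I|=r$. A search depends on $\omega$ only through $y$, and each root with $J_I>0$ is credited to exactly one search. Summing over $\kappa$ gives, for every $v$ and every Borel $g\ge0$,
$$\mathbb E^v[\Psi g(\omega^\circ);\text{ index set }I]=\mathbb E\sum_{z:\,F(y,z)=v}\varphi(z)\Big(\frac{J_I}{G_N}\,g\,1_{\Omega_r}\Big)(y,z).\tag{6.1}$$
The area formula [9, Theorem 3.2.5] states that $\int u\,J_I\,dz=\int\sum_{z:F(y,z)=v}u(z)\,\mathcal H^r(dv)$ for Borel $u\ge0$. Since $\mathcal H^r$ is $\sigma$-finite on $\Sigma_r$, Fubini's theorem gives
$$\int_{\Sigma_r}\mathbb E^v[\Psi g(\omega^\circ);\text{ index set }I]\,\mathcal H^r(dv)=\int_{\Omega_r}g\,\frac{J_I^2}{G_N}\,d\mu_N.\tag{6.2}$$
Sum over $I$ and use (2.1). It follows that $\nu_r=p_r\mathcal H^r|_{\Sigma_r}$, and that the weighted proposals with $|I|=r$ disintegrate $\mu_N|_{\Omega_r}$.

If $|I|<r$, then for each $y$ the image of $F(y,\cdot)$ is $\mathcal H^r$-null. By Fubini's theorem, $p_l(v)=0$ for all $l<r$ and $\nu_r$-almost every $v$. Hence $r(v)=r$ for $\nu_r$-almost every $v$. The measures $\nu_r$ live on disjoint sets, and the formulas for $\pi^v$ and for the density follow.

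It remains to treat the chain. Put $w=\Psi\,1_{\{|I|=r(v)\}}/p(v)$, and let $\Pi^v$ be the proposal law weighted by $w$. On $\{w>0\}$ the chain is an independence sampler with invariant law $\Pi^v$. From any other state it accepts every proposal with $w>0$.

As in [7], couple the chain with a stationary copy that uses the same proposals and uniform variables. Let $w_0$ be the initial weight of the copy. Until the copy first accepts, all proposals have $w\le w_0$. So our chain accepts at that step too, and the two then coincide.

Put $e_B(v)=\Pi^v(w>B)$. If $w_0\le B$, the copy accepts at each step with probability at least $\mathbb E^v[w;\,w\le B]/B=(1-e_B(v))/B$. Treating the cases $e_B\le\frac12$ and $e_B>\frac12$ separately, we get
$$\|\text{law after }M\text{ steps}-\pi^v\|_{\rm TV}\le2e_B(v)+\exp(-M/2B).\tag{6.3}$$
Let $M\to\infty$ and then $B\to\infty$. ∎

### 6.2. Proof of Theorem 2.3

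The theorem rests on the following bound for the normalised weights.

**Proposition 6.1.** Let $\theta_n\in\Theta$ and $N_n\to\infty$, where $N_n=\infty$ is allowed. There is a subsequence along which
$$\lim_{B\to\infty}\limsup_{n\to\infty}\int e_{B,n}(v)\,\nu_{\theta_n,N_n}(dv)=0.$$

*Proof.* Pass to a subsequence along which $\theta_n$ converges and Lemma 5.2 holds. Fix $\delta\in(0,1)$. By (6.2), under $\nu_{\theta_n,N_n}(dv)\,\Pi^v$ the noise $\omega^\circ$ has law $\mu_{N_n}$ restricted to $U_{\theta_n}$. Given $\omega^\circ$, the index set is $I$ with probability $J_I^2/G_{N_n}$. The weight $\Psi$ is a function of $(\omega^\circ,I)$.

Let $\omega_0$ be regular. By Lemma 5.2(ii), there are a finite family $\mathcal J$ of $r$-element sets and a neighbourhood $O'$ of $\omega_0$ on which, for large $n$,
$$\operatorname{rank}\Gamma_{N_n}=r,\qquad\sum_{I\in\mathcal J}\frac{J_I^2}{G_{N_n}}\ge1-\delta,\qquad G_{N_n}\le Cs_n^2,\qquad J_I\ge cs_n\quad(I\in\mathcal J).$$
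Shrink $O'$ so that Lemma 5.4 applies to every $I\in\mathcal J$. Then, for $\omega^\circ\in O'$ and $I\in\mathcal J$,
$$\Psi\le2^{\bar\kappa}/J_I\le C'/s_n.\tag{6.4}$$

Next, apply Lemma 5.3 with one $I\in\mathcal J$. Let $\omega^\circ\in Y\times Z'$ and $v=F_n(\omega^\circ)$. For every $y'\in Y$, the equation $F_n(y',\cdot)=v$ has a root in $Z$. This root contributes at least $c'/s_n$ to the sum in (6.1). Also $\liminf_n\mu_{N_n}(y\in Y)\ge\mu(y\in Y)>0$, by Proposition 4.1(b) and because $\omega_0\in\operatorname{supp}\mu$. Thus, for large $n$,
$$p_r(v)\ge c''/s_n.\tag{6.5}$$
The factor $s_n$ cancels between (6.4) and (6.5). Hence $w\le C'/c''$ almost surely on the event $\{\omega^\circ\in Y\times Z',\ I\in\mathcal J\}$.

Since $\Omega$ is separable, finitely many of the neighbourhoods $Y\times Z'$ have a union of $\mu$-measure greater than $1-\delta$. The same then holds for $\mu_{N_n}$ when $n$ is large. Let $B$ be the largest of the corresponding constants $C'/c''$. The event $\{w\le B\}$ has mass at least $(1-\delta)^2$, so the integral in the statement is at most $2\delta$. ∎

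If the first assertion of Theorem 2.3 failed, there would be sequences $\theta_n$ and $M_n\to\infty$ along which the error stays bounded away from zero. This contradicts (6.3) and Proposition 6.1.

For the second assertion, let $\bar w$ be the mean of $w$ over $M$ proposals. Truncating at $B$ gives
$$\mathbb E^v|\bar w-1|\le\sqrt{B/M}+2e_B(v).$$
Since $\hat p_M/p(v)=\bar w$ whenever $\bar w>0$, the same argument applies. ∎

### 6.3. Proof of Theorem 2.4

(i) The argument is a form of the fibering method [6]. It suffices to show that any sequences $\theta_n\in\Theta$ and $N_n\to\infty$ have a subsequence along which the couplings exist. Take a subsequence as in Lemma 5.2.

Choose finitely many neighbourhoods $Y_a\times Z_a'$ from Lemma 5.3 and continuous functions $\chi_a\ge0$ such that
$$\sum_a\chi_a\le1,\qquad\int\sum_a\chi_a\,d\mu>1-\delta,$$
and such that $\chi_a$ vanishes unless $y\in Y_a$ and $z$ lies in a fixed compact subset of $Z_a'$.

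Fix $a$ and drop this index. Write $y_n=y^{N_n}$. Then $y_n\to y$ almost surely, and for large $n$ the variable $y_n$ has the law that $y$ has under $\mu_{N_n}$. Whenever $y,y_n\in Y$, define
$$H_n(y,z)=\big(y_n,\zeta_n(y,y_n,z)\big).$$
Then $F_n\circ H_n=F_n$ and $H_n(\omega)\to\omega$ almost surely on $\{\chi>0\}$.

For almost every $y\in Y$, the map $z\mapsto\zeta_n(y,y_n,z)$ tends to the identity in $C^1(Z')$. It is therefore eventually injective, and the image of the density $\chi(y,\cdot)\varphi$ under it converges in $L^1$ to $\chi(y,\cdot)\varphi$. The densities $\chi(y_n,\cdot)\varphi$ have the same limit. By dominated convergence in $y$, the image of $\chi\mu$ under $H_n$ is within $o(1)$ of $\chi\mu_{N_n}$ in total variation.

Now add up, over $a$, the images of $\chi_a\mu$ under $\omega\mapsto(\omega,H_n\omega)$. We obtain a measure on pairs of noises with equal observations. After discarding mass $o(1)$, its marginals are dominated by $\mu$ and $\mu_{N_n}$. By Proposition 4.1(d), after discarding a further $o(1)$, the two paths are within $\delta$ of each other. For large $n$ the remaining mass exceeds $1-\delta$. Adding the normalised product of the two residual measures gives the coupling.

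(ii) Let $(g_v)$ be a measurable family of 1-Lipschitz functions with values in $[0,1]$, and let $\mathbb P^v_{\theta,N}$ be the conditioned law in the discretised model. The coupling of (i) gives, for $N\ge N_0$,
$$\int(\mathbb P^v_\theta-\mathbb Q^v_{\theta,M,N})(g_v)\,\nu_\theta(dv)\le3\delta+\int\big\|\mathbb P^v_{\theta,N}-\mathbb Q^v_{\theta,M,N}\big\|_{\rm TV}\,\nu_{\theta,N}(dv).$$
Countably many test functions determine $d_{\rm BL}$, so $g_v$ can be chosen measurably and nearly optimally. By (6.3) and Proposition 6.1, the last integral tends to zero uniformly in $\theta$ as $M,N\to\infty$. ∎

## 7. Discussion

### 7.1. What is not proved

The theorems give no rate in $M$ or $N$, and no dependence on $d$, $m$ or $\Theta$. Validity holds for almost every $v$, including rare values. Uniform efficiency holds on average over data drawn from the model. A polynomial rate under global bounds on the coefficients is the natural next question.

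### 7.2. Implementation

We count iterations in exact arithmetic, treating bisection and the solution of ordinary differential equations as exact operations. The precision needed in practice grows as the model degenerates, as does the precision to which the data must be given. We have not analysed rounding errors and report no experiments.

The enumeration of searches was chosen to make the proofs short. Any deterministic root finder that depends on $\omega$ only through $y$, such as Newton's method from a fixed starting point, can be placed at the head of the list. The proofs are unchanged.

## Appendix A. Proof of Proposition 4.1

**The space.** Fix $\alpha=2/5$ and write $x\wedge x'=x\otimes x'-x'\otimes x$. Let $K$ range over the dyadic subintervals of $[0,1]$, with left and right halves $K^-$ and $K^+$. For a function $f$ of intervals, let $\hat f$ be the family consisting of $f_{[0,1]}$ and all differences $f_{K^-}-f_{K^+}$.

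Let $\Omega=\Omega^{(1)}\times\Omega^{(2)}$. The first factor consists of families $w=(w_*,(w_K))$ of vectors in $\mathbb R^{d'}$ with $|w_K|=o(|K|^\alpha)$. The second consists of families $a=(a_*,(a_K))$ of antisymmetric matrices with $|a_K|=o(|K|^{2\alpha})$. Both carry the weighted supremum norms.

Given $(w,a)$, put $W_{[0,1]}=w_*$, $A_{[0,1]}=a_*$ and
$$W_{K^\pm}=\tfrac12(W_K\mp w_K),\qquad A_{K^\pm}=\tfrac12\big(A_K-\tfrac12W_{K^-}\wedge W_{K^+}\mp a_K\big).$$
Then $\hat W=w$, $\hat A=a$, and Chen's relation holds for dyadic splittings. Since $2\alpha<1$, induction gives
$$|W_K|\le C\|w\|\,|K|^\alpha,\qquad|A_K|\le C(\|a\|+\|w\|^2)\,|K|^{2\alpha}.$$
Split a general interval into dyadic ones, at most two of each length, and use Chen's relation. This extends $W$ and $A$ to all intervals, with the same bounds. Thus $(W,\frac12W\otimes W+A)$ is a weakly geometric $\alpha$-Hölder rough path, and it is a continuous polynomial function of $(w,a)$.

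Brownian motion with its Lévy area is a rough path of every exponent below $1/2$, so it defines a random element of $\Omega$. The $\xi_i$ are the components of $w_*$ and of the $|K|^{-1/2}w_K$.

**Parts (a) and (b).** Identify $h\in\ell^2$ with the path $\sum h_ie_i$, and put
$$B_{s,t}(h,W)=\tfrac12\int_s^t\big(h_{s,u}\wedge dW_u+W_{s,u}\wedge dh_u\big).$$
Integration by parts gives
$$|B_{s,t}|\le C\|W\|_\alpha|t-s|^\alpha\int_s^t|\dot h|\le C\|W\|_\alpha\|h\|\,|t-s|^{\alpha+1/2}.\tag{A.1}$$
Since $\alpha+\frac12>2\alpha$, the usual translation of rough paths,
$$(w,a)\oplus h=\big(w+\hat h,\ a+\hat B(h,W)+\tfrac12\hat B(h,h)\big),$$
has the properties in (a). Part (b) is the almost sure convergence of dyadic piecewise linear approximations in the $\alpha$-Hölder rough path metric [10, Proposition 3.6].

**Part (c).** We have $T(\omega)h=(\hat h,\hat B(h,W))$. Let $\lambda_K$ be the tent function on $K$ with slopes $\pm|K|^{-1/2}$, and put $Z_K=|K|^{-1}\int\lambda_K\,dW$. On each level, the $Z_K$ are independent with law $N(0,\frac1{12}\mathrm{Id})$.

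Fix a dyadic interval $K_0$ and distinct coordinate vectors $\mathbf e_j,\mathbf e_l$. Put
$$h_n=\sum_{K\subset K_0,\ |K|=2^{-n}}\eta_K\lambda_K\,\mathbf e_j,\qquad\eta_K=Z_K^l\,1_{\{|Z_K|\le1\}}.$$
Then $\|\hat h_n\|\le2^{-n(1/2-\alpha)}\to0$. For a dyadic interval $K'$ with $|K'|\ge2^{-n}$,
$$B_{K'}(h_n,W)=\sum_{K\subset K'\cap K_0,\ |K|=2^{-n}}|K|\,\eta_K\,\mathbf e_j\wedge Z_K.$$
This is bounded by $C|K'|$. By Chebyshev's inequality and the Borel–Cantelli lemma, it converges almost surely to $c\,|K'\cap K_0|\,\mathbf e_j\wedge\mathbf e_l$, with $c>0$.

For $|K'|<2^{-n}$, (A.1) and $|\dot h_n|\le2^{n/2}$ give $|B_{K'}|\le C\|W\|_\alpha|K'|^{\alpha+1/2}$. Hence $B_{K'}=o(|K'|^{2\alpha})$ uniformly in $n$, and $T(\omega)h_n$ converges in $\Omega$.

The closure of the range therefore contains $(0,\hat g_{K_0}\,\mathbf e_j\wedge\mathbf e_l)$, where $g_{K_0}(K)=|K\cap K_0|$. The families $\hat g_{[0,1]}$ and $\hat g_{K^-}-\hat g_{K^+}$ each have exactly one nonzero entry. So the closure contains $\{0\}\times\Omega^{(2)}$. It then contains every $(\hat h,0)$, and hence all of $\Omega$.

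**Part (d).** We use three facts about rough differential equations with smooth compactly supported coefficients.

- The solution depends continuously on the initial value and the rough path [10, Theorem 8.5].
- For the Brownian rough path, it agrees with the Stratonovich solution [10, Theorem 9.1].
- The step-two Euler scheme converges to it, uniformly over bounded sets of initial values and rough paths ([5] and [11, Theorem 10.30]).

Let $U$ be the set of $(\theta,\omega)$ for which a solution exists in $\mathcal D$ on $[0,1]$. By localisation, the first two facts show that $U$ is open, that $X$ is continuous on $U$, and that $\mu(U_\theta)=1$ for $\theta\in\Theta$.

For analyticity we may treat the intervals $[t_{j-1},t_j]$ one at a time, regarding $\theta$ as part of the initial value. Fix a point of $U$. Extend the coefficients holomorphically to a complex neighbourhood of the compact trajectory, and cut them off smoothly outside a smaller neighbourhood.

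A complex pair $(w,a)$ defines a real rough path over $\mathbb C^{d'}=\mathbb R^{2d'}$. To obtain it, apply the construction above to $(w,\iota a)$. Here $\iota$ is a real-linear right inverse of the projection $\wedge^2_{\mathbb R}\mathbb C^{d'}\to\wedge^2_{\mathbb C}\mathbb C^{d'}$ that fixes real matrices. The projection of this rough path is the complexification of our polynomial in $(w,a)$.

For $(\theta,w,a)$ in a small complex ball, the solution and all sufficiently fine Euler approximations stay in the region where the coefficients are holomorphic. There the scheme depends on the rough path only through its projection. Each iterate is thus holomorphic in $(\theta,w,a)$. The uniform limit is bounded and holomorphic, and composing with $L$ shows that $F$ is analytic. ∎

## Appendix B. Proofs of the negative results

**Proof of Proposition 2.5.** For $\theta\ne0$, the path $X$ determines $W$. In terms of $W$, the target is the Brownian bridge $P^\star$ from $0$ to $w$. The proposal is the law $Q_\theta$ of Brownian motion with drift $u_t=\sigma^\top\tilde r=C_\theta(t)g_\theta(W_t)$, where $C_\theta(t)$ is a deterministic matrix and
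$$g_\theta(x)=(1,\ x_1,\ \sin x_1+\theta x_2)\otimes(1,\ \cos x_1).$$
The six components of $g_0$ are linearly independent analytic functions of $x_1$.

Fix $s\in(3/4,1)$, let $P$ be Wiener measure, and put $c_\theta^2=\int_{1/2}^s\|C_\theta(t)\|^2dt$. Any sequence $\theta\to0$ has a subsequence on which $c_\theta$ either tends to infinity or is bounded.

Suppose $c_\theta\to\infty$. By linear independence and compactness, $P(|Cg_\theta(W_t)|\le\eta)\to0$ as $\eta,\theta\to0$, uniformly over $\|C\|=1$ and $t\in[1/2,1]$. By Markov's inequality, $\int_{1/2}^s|u|^2dt\to\infty$ in $P$-probability. Hence the Girsanov density of $Q_\theta$ on $[0,s]$ tends to zero in $P$-probability. On $[0,s]$ the measure $P^\star$ has a fixed density with respect to $P$, so the distance tends to $1$.

Suppose $c_\theta$ is bounded, and let
$$\mathcal A=\Big\{|W_s^2-w_2|\le(1-s)^{1/4},\ \sup_{t\le s}|W_t^2|<R\Big\}.$$
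Replace $g_\theta$ by $g_0$ after time $1/2$. By Girsanov's theorem and Pinsker's inequality, applied up to the time at which $|W^2|$ reaches $R$, this changes the probability of $\mathcal A$ by $O(|\theta|c_\theta R)$. The new drift does not involve $W^2$. So, given $W^1$ and the path up to time $1/2$, the variable $W_s^2$ is Gaussian with variance $s-1/2$. Hence $\limsup Q_\theta(\mathcal A)\le C(1-s)^{1/4}$.

Since $P^\star(\mathcal A)\to1$ as $s\uparrow1$ and $R\to\infty$, the result follows. ∎

**Proof of Proposition 2.6.** Put $u_n=2^{-n}$ and $S_n=1_{\{W_{u_n}>0\}}$ for $n\ge1$. Choose smooth functions $\chi_n$ equal to $1_{(0,\infty)}$ outside very short intervals around $0$. Then choose smooth probability densities $\psi_n$ supported so close to $u_n$ that
$$P\Big(\int\psi_n(t)\chi_n(W_t)\,dt=S_n\Big)\ge1-2^{-n-2}.$$
Let $\beta(t,x)=\sum_n\eta_n\psi_n(t)\chi_n(x)$, where $0<\eta_{n+1}\le\eta_n/3$ and the $\eta_n$ decrease so fast that $\beta\in C_b^\infty$.

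With probability at least $3/4$ we have $V=\sum_n\eta_nS_n$, and this sum determines every $S_n$. So there are measurable $\{0,1\}$-valued functions $s_n$ such that the sets
$$\mathcal A_v=\big\{x:\ 1_{\{x^1(u_n)>0\}}=s_n(v)\text{ for all }n\big\}$$
satisfy $\mathbb E\,\mathbb P^V(\mathcal A_V)\ge3/4$.

Let $W'$ be a Brownian motion independent of $V$. Consider the events that $|W'_{u_n}|\ge\sqrt{u_n}$ and $1_{\{W'_{u_n}>0\}}\ne s_n(V)$. Given $V$, they all have the same positive probability. By Fatou's lemma and Blumenthal's zero–one law, infinitely many of them occur almost surely. Since $h(u_n)=o(\sqrt{u_n})$, the returned path almost surely lies outside $\mathcal A_V$. ∎
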